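\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\kr}{\widetilde{k}}
\newcommand{\ov}{\overline}
\newcommand{\urho}{\underline{\rho}}

\begin{document}

\begin{center}
{\Large\bfseries Functoriality of Bruhat-Tits buildings:\\[0.2cm]
Mostow's theorem and the uniqueness of Satake maps}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

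\vspace{0.5cm}
\hrule
\vspace{0.4cm}

{\small\noindent
{\bf Abstract:}
Landvogt attached to a homomorphism $f:G\to H$ of reductive groups over a discretely valued field a non-empty set of equivariant maps between Bruhat-Tits buildings. We determine this set. It is a convex subcomplex of the building of $H$, whose links are the fixed point complexes of the reductions of $f$. Its elements are unique up to translations coming from the centralizer of $f$ exactly when all these reductions are completely reducible in Serre's sense. This holds for every $f$ if the residue characteristic exceeds the rank of $H$, and the bound is sharp. For tamely ramified groups in characteristic zero, the maps are then parametrized by the building of the centralizer, as in Mostow's theorem on symmetric spaces.

We also answer two questions of R\'emy, Thuillier and Werner on an absolutely irreducible representation. In characteristic zero, the space of its Landvogt maps has dimension one less than the length of the corresponding Weyl module over the residue field. In all cases, the map coming from Berkovich geometry is singled out by an elementary extremal property.

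\vspace{0.2cm}
\noindent
{\bf AMS classification (2020):} 20E42, 20G25, 20G05, 51E24, 14G22.
}

\vspace{0.4cm}
\hrule

\tableofcontents

\section*{Introduction}

\textbf{1.} Let $f:G\to H$ be a homomorphism of real reductive groups. By the theorem of Karpelevich and Mostow \cite{Mostow}, there is an equivariant totally geodesic map between the corresponding symmetric spaces. Such maps are parametrized by the symmetric space of the centralizer of $f(G)$. In particular an absolutely irreducible representation gives exactly one map, and this is the map used in Satake's compactifications \cite{Sa}.

Now let $k$ be a complete discretely valued field, with perfect residue field $\kr$ of characteristic $p\geqslant 0$. The existence statement has a counterpart for Bruhat-Tits buildings, due to Landvogt \cite{La}: there are $G(k)$-equivariant maps $\B(G,k)\to\B(H,k)$ sending apartments affinely into apartments. We call them \emph{Landvogt maps}. They depend on the choice of a fixed point of a bounded group. The subject of this paper is the other half of Mostow's theorem, namely the description of all of them.

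\vspace{0.3cm}
\textbf{2.} Suppose first that $G$ and $H$ are split. Let $o$ be the special point of $\B(G,k)$ given by a Chevalley model of $G$, with special fibre $\ov G$. For $y\in\B(H,k)$, let $\ov H_y$ be the reductive $\kr$-group attached to $y$. If $y$ is the image of $o$ under a Landvogt map, then $f$ has a \emph{reduction} $\ov f_y:\ov G\to\ov H_y$.

A split torus of $H$ centralizing $f(G)$ can be used to translate a Landvogt map into another one (see (3.1)). The following result, which gathers Theorem \ref{thm.classification}, Proposition \ref{prop.links} and Theorem \ref{thm.criterion}, says when there is no other ambiguity.

\vspace{0.2cm}
\noindent\emph{\textbf{Theorem 1}} --- \emph{Let $f:G\to H$ be a homomorphism of split reductive $k$-groups.
\begin{itemize}
\item[(i)] Evaluation at $o$ identifies the set of Landvogt maps with a closed convex union of facets $F(f)\subset\B(H,k)$. A direction at $y\in F(f)$ points into $F(f)$ if and only if the corresponding parabolic subgroup of $\ov H_y$ contains $\ov f_y(\ov G)$.
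\item[(ii)] Any two Landvogt maps differ by a translation along a split torus centralizing $f(G)$ if and only if $\ov f_y(\ov G)$ is completely reducible in $\ov H_y$ for every $y\in F(f)$.
\end{itemize}}

\vspace{0.2cm}
The theory of complete reducibility turns this criterion into a bound which depends neither on $G$, nor on $f$, nor on the absolute ramification of $k$. Let $r(H)$ denote the largest rank of an almost simple factor of $H$ over an algebraic closure, with $r(H)=0$ for a torus (see Corollary \ref{cor.rank}, Theorem \ref{thm.tame} and Example \ref{ex.sharp}).

\vspace{0.2cm}
\noindent\emph{\textbf{Theorem 2}} --- \emph{Let $f:G\to H$ be a homomorphism of reductive $k$-groups. Assume that $p=0$ or $p>r(H)$.
\begin{itemize}
\item[(i)] If $G$ and $H$ are split, any two Landvogt maps differ by a translation along a split torus centralizing $f(G)$.
\item[(ii)] Suppose that $k$ has characteristic zero, and that $G$, $H$ and the connected centralizer $C$ of $f(G)$ split over a tamely ramified Galois extension $k'/k$. Then there is a $G(k)\times C(k)$-equivariant map
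$$\Psi:\B(G,k)\times\B(C,k)\longrightarrow\B(H,k),$$
canonical up to a translation along the split center of $C$, such that $c\mapsto\Psi(\cdot,c)$ is a bijection from $\B(C,k)$ onto the set of restrictions of the Galois-equivariant Landvogt maps over $k'$.
\end{itemize}
If $k$ has mixed characteristic, then (i) fails for $H=\PGL_n$ whenever $p\leqslant r(H)$.}

\vspace{0.2cm}
For split groups over a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary, the parametrization by the building of $C$ remains true up to a bounded error (Proposition \ref{prop.bounded}).

\vspace{0.3cm}
\textbf{3.} Let $\rho:G\to\GL_V$ be an absolutely irreducible representation of a semisimple group. R\'emy, Thuillier and Werner \cite[Section 4]{RTW2} used the realization of buildings in Berkovich spaces \cite{RTW1} to produce one particular Landvogt map
$$\urho:\B(G,k)\longrightarrow\B(\PGL_V,k).$$
At the end of that section they ask whether it is the only one and, if it is not, whether it can be recognized without analytic geometry.

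Call a non-zero linear form on $V\otimes_k k^a$ \emph{extremal} if some Borel subgroup stabilizes its kernel. For a norm $N$ on $V$, with dual norm $\|\cdot\|_N$, set
$$N^\natural(v)=\sup_{\ell\ \mathrm{extremal}}\frac{|\ell(v)|}{\|\ell\|_N}.$$
If $k$ has characteristic zero, let $m(\rho)$ be the length of the Weyl module, over an algebraic closure of $\kr$, having the same highest weight as $\rho$. If $k$ has positive characteristic, set $m(\rho)=1$. Both questions are settled by Theorem \ref{thm.satake} and Corollary \ref{cor.nonsplit}, with no restriction on $p$ or on ramification.

\vspace{0.2cm}
\noindent\emph{\textbf{Theorem 3}} --- \emph{Let $k'/k$ be a finite Galois extension splitting $G$.
\begin{itemize}
\item[(i)] The Landvogt maps $\B(G,k')\to\B(\PGL_V,k')$ form a bounded convex complex of pure dimension $m(\rho)-1$. If $m(\rho)>1$, a non-trivial segment of them is Galois-equivariant and sends $\B(G,k)$ into $\B(\PGL_V,k)$.
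\item[(ii)] Every Landvogt map $\varphi$ satisfies $\varphi(x)^\natural=\urho(x)$ for all $x$. Hence $\urho$ is the only one whose values are classes of norms with $N=N^\natural$.
\end{itemize}}

\vspace{0.3cm}
\textbf{4.} The construction of equivariant maps from a fixed point is Landvogt's, and Section 2 starts from the split case of his argument. Existence results for more general affine buildings were recently obtained by Appenzeller, Flamm and Jaeck \cite{AFJ}. For the general linear group, the relation between stable lattices and submodules of their reductions is classical: it underlies Ribet's lemma \cite{Ri} and Gross's notion of global irreducibility \cite{Gr}. The smallest and largest admissible lattices of a representation are also well known \cite[\S 27]{Hu}. The numerical bound in Theorem 2 comes from a theorem of Jantzen, McNinch and Liebeck-Seitz, in the form given by Serre \cite{Se}. What is added here is the criterion of Theorem 1 for an arbitrary target, and its consequences.

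Two cases are left open. We do not treat non-discrete valuations or imperfect residue fields. For wildly ramified groups and a general target, we describe the maps over a splitting field, but we do not decide which of them send $\B(G,k)$ into $\B(H,k)$.

\vspace{0.2cm}
\textbf{Conventions.} The valuation of $k$ and its extension to an algebraic closure $k^a$ are denoted by $\omega$, and $|\cdot|=e^{-\omega}$. The valuation ring of a field $k'$ is $k'^\circ$. Extensions $k'/k$ are finite. Reductive groups are connected, and $\B(G,k)$ is always the \emph{extended} building.

\vspace{0.2cm}
\textbf{Structure of the paper.} Section 1 collects the facts that we need. Landvogt maps of split groups are classified in Section 2, and their uniqueness is studied in Section 3. Section 4 is devoted to linear representations. The splitting assumptions are removed in Section 5.

\section{Buildings and complete reducibility}

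In this section, $G$ and $H$ are split reductive $k$-groups. The statements of (1.1) and (1.2) are part of Bruhat-Tits theory; see \cite{BT1}, \cite{BT2}, \cite{Ti} and \cite{KP}.

\vspace{0.2cm}
\noindent\textbf{(1.1)} The building $\B(H,k)$ is the union of the apartments $A(T')$ of the maximal split tori $T'$ of $H$. An invariant scalar product makes it a complete CAT(0) space. Any two points lie in an apartment. Since $k$ is complete, so does every geodesic ray or line. For each extension $k'/k$, the space $\B(H,k)$ is a closed convex subset of $\B(H,k')$.

Let $S\subset H$ be a split torus, and put $X(S)=\mathrm{Hom}(\mathbb{G}_m,S)\otimes\mathbb{R}$. We denote by $\B_S$ the union of the apartments $A(T')$ with $T'\supset S$. This closed convex subset is a copy of the building of the centralizer $Z_H(S)$. The vector space $X(S)$ acts on it by isometries $y\mapsto y+v$, which are translations on each of these apartments. For $h\in H(k)$ we have
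$$h(y+v)=hy+h\cdot v .$$
An element $s\in S(k)$ acts on $\B_S$ as the translation by the vector $\nu(s)$ defined by $\langle\chi,\nu(s)\rangle=-\omega(\chi(s))$. The stabilizer in $H(k)$ of the end of the ray $y+\mathbb{R}_{\geqslant0}v$ is the group of rational points of the parabolic subgroup $P(v)$ associated with $v$.

Fix a maximal split torus $T$ of $G$, with normalizer $N_G(T)$, and a Chevalley system $(u_a)$ of parametrizations of the root groups. These data define a Chevalley model $\GG$ over $k^\circ$, with special fibre $\ov G$, and a special point $o\in A(T)$. We use the following properties.
\begin{itemize}
\item For every $k'/k$, the group $\GG(k'^\circ)$ is generated by $T(k'^\circ)$ and the groups $u_a(k'^\circ)$.
\item The group $N_G(T)(k)$ is generated by $T(k)$ and by its intersection with $\GG(k^\circ)$.
\item The stabilizer of $x=o+v\in A(T)$ in $G(k)$ is generated by its stabilizer in $N_G(T)(k)$ and by the elements $u_a(c)$ with $a(v)+\omega(c)\geqslant0$.
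\item We have $\B(G,k)=G(k)\cdot A(T)$, and two points of $A(T)$ in the same $G(k)$-orbit are in the same $N_G(T)(k)$-orbit.
\end{itemize}

\vspace{0.2cm}
\noindent\textbf{(1.2)} Let $K$ be the completion of the maximal unramified extension of $k$. For $y\in\B(H,k)$, there is a smooth affine model $\HH_y$ of $H$ such that $\HH_y(K^\circ)$ is the stabilizer of $y$ in $H(K)$. We let $\ov H_y$ be the maximal reductive quotient of the identity component of its special fibre. It is a split group whose root system is a subsystem of that of $H$. Hence
\begin{equation}\label{eq.rank}
r(\ov H_y)\leqslant r(H).
\end{equation}

The germs of geodesic segments issuing from $y$ are called \emph{directions} at $y$. They form the spherical building of $\ov H_y$, central directions included, and this identification is compatible with unramified extensions. A direction $d$ determines a parabolic $\kr$-subgroup $P(d)$ of $\ov H_y$, and all proper parabolic $\kr$-subgroups occur. An element of the parahoric group $\HH_y^\circ(K^\circ)$ fixes $d$ if and only if its reduction lies in $P(d)$. In that case it fixes pointwise the facet into which $d$ points.

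Two directions are \emph{opposite} if together they form a geodesic through $y$. Their parabolic subgroups are then opposite. Conversely, for each Levi $\kr$-subgroup $L$ of $P(d)$, there is a direction $d'$ opposite to $d$ with $P(d)\cap P(d')=L$.

We include a proof of the following standard fact.

\begin{Lemma}\label{lemma.torus}
Let $S\subset H$ be a split torus. The points of $\B_S$ are fixed by $S(k'^\circ)$ for every extension $k'/k$. Conversely, if $y\in\B(H,k)$ is fixed by $S(k'^\circ)$ for every unramified $k'/k$, then $y\in\B_S$.
\end{Lemma}

\noindent\emph{\textbf{Proof}}. The first assertion holds because $\nu$ vanishes on $S(k'^\circ)$. For the second one, let $z$ be the point of $\B_S$ closest to $y$, and suppose that $z\neq y$. The direction $d$ from $z$ to $y$ is fixed by $S(k'^\circ)$ for every unramified $k'$. So $P(d)$ contains the reduction $\ov S$ of $S$, and therefore contains a maximal split torus of $Z_{\ov H_z}(\ov S)$. This centralizer is the reductive group attached to $z$ in the building $\B_S$ of $Z_H(S)$. It follows that $d$ points into $\B_S$, which contradicts the choice of $z$. \hfill$\Box$

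\vspace{0.2cm}
\noindent\textbf{(1.3)} Let $\ov H$ be a reductive $\kr$-group and $\Gamma$ a smooth closed $\kr$-subgroup. Following Serre, $\Gamma$ is \emph{completely reducible} if every parabolic $\kr$-subgroup containing $\Gamma$ has a Levi $\kr$-subgroup containing $\Gamma$. It is \emph{irreducible} if it lies in no proper parabolic $\kr$-subgroup. For $\GL_n$ and $\PGL_n$ these notions mean that $\kr^n$ is semisimple, respectively simple. As $\kr$ is perfect, complete reducibility can be tested over an algebraic closure \cite[Theorem 5.8]{BMR}.

\begin{Thm}\label{thm.serre}
If $p=0$ or $p>r(\ov H)$, every connected reductive subgroup of $\ov H$ is completely reducible.
\end{Thm}

(See \cite[Proposition 4.2 and Th\'eor\`eme 4.4]{Se}. In positive characteristic, this combines results of Jantzen, McNinch and Liebeck-Seitz.)

\section{The space of Landvogt maps}

In this section and the next one, $f:G\to H$ is a homomorphism of split reductive $k$-groups. We keep the notation $T$, $\GG$, $o$ of (1.1), and write $f_*:X(T)\to X(f(T))$ for the linear map induced by $f$. The group $G(k')$ acts on $\B(H,k')$ through $f$.

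\vspace{0.2cm}
\noindent\textbf{(2.1)} We first reduce the classification to a fixed point problem.

\begin{Def}
A \emph{Landvogt map} for $f$ is a $G(k)$-equivariant map $\varphi:\B(G,k)\to\B(H,k)$ with the following property: for every maximal split torus $T_1$ of $G$, there is a maximal split torus $T'$ of $H$ containing $f(T_1)$ such that $\varphi$ restricts to an affine map $A(T_1)\to A(T')$. The set of these maps is denoted by $\LL(f,k)$.
\end{Def}

By equivariance, it is enough to check the condition for $T_1=T$.

\begin{Lemma}\label{lemma.fixed}
For $y\in\B(H,k)$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $y$ lies in $\B_{f(T)}$ and is fixed by $u_a(1)$ for every root $a$ of $G$;
\item[(b)] $y$ is fixed by $\GG(k'^\circ)$ for every extension $k'/k$;
\item[(c)] $y$ is fixed by $\GG(k'^\circ)$ for every unramified extension $k'/k$.
\end{itemize}
\end{Lemma}

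\noindent\emph{\textbf{Proof}}. Clearly (b) implies (c), and (c) implies (a) by Lemma \ref{lemma.torus}. Assume (a). Then $T(k'^\circ)$ fixes $y$ for every $k'$. Let $c\in k'^\circ$. If $c$ is a unit, then $u_a(c)=t\,u_a(1)\,t^{-1}$, where $t=a^\vee(\sqrt c)$ is an integral point of $T$ over $k'(\sqrt c)$. So $u_a(c)$ fixes $y$. If $c$ is not a unit, then $c+1$ is one, and $u_a(c)=u_a(c+1)u_a(1)^{-1}$ fixes $y$. These elements generate $\GG(k'^\circ)$. \hfill$\Box$

\vspace{0.1cm}
We denote by $F(f)$ the set of points of $\B(H,k)$ satisfying these conditions.

\begin{Thm}\label{thm.classification}
\begin{itemize}
\item[(i)] The set $F(f)$ is a non-empty, closed and convex union of facets.
\item[(ii)] The map $\varphi\mapsto\varphi(o)$ is a bijection from $\LL(f,k)$ onto $F(f)$, and
\begin{equation}\label{eq.affine}
\varphi(o+v)=\varphi(o)+f_*v\qquad\text{for all } v\in X(T).
\end{equation}
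\item[(iii)] For every extension $k'/k$, each element of $\LL(f,k)$ extends uniquely to an element of $\LL(f,k')$.
\item[(iv)] For $\varphi,\varphi'\in\LL(f,k)$, the distance between $\varphi(x)$ and $\varphi'(x)$ does not depend on $x$.
\end{itemize}
\end{Thm}

\noindent\emph{\textbf{Proof}}. (i) The group $f(\GG(K^\circ))$ is bounded, so its fixed point set in $\B(H,K)$ is non-empty, closed and convex. This set is stable under the Galois group of the maximal unramified extension. The projection onto it of a point of $\B(H,k)$ is Galois-fixed, hence lies in $\B(H,k)$ by unramified descent. This point satisfies (c).

By (a), the set $F(f)$ is the intersection of $\B_{f(T)}$ with the fixed point sets of the elements $f(u_a(1))$. Such an element is contracted by the cocharacter $f\circ a^\vee$, so it lies in the subgroup of $H(k)$ generated by root groups. This subgroup preserves types and acts trivially on the central factor of the building. Each of our fixed point sets is therefore a closed convex union of facets, and the same is true of $\B_{f(T)}$.

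\vspace{0.1cm}
(ii) Let $\varphi$ be a Landvogt map. Then $\varphi(o)$ satisfies (a). Formula \eqref{eq.affine} holds for $v\in\nu(T(k))$ by equivariance, and for all $v$ since $\varphi$ is affine on $A(T)$. Thus $\varphi(o)$ determines $\varphi$.

Conversely, let $y\in F(f)$, and define $\varphi$ on $A(T)$ by $\varphi(o+v)=y+f_*v$. This is an affine map into any apartment $A(T')$ containing $y$ with $T'\supset f(T)$. It is $T(k)$-equivariant. If $n\in N_G(T)(k)\cap\GG(k^\circ)$, then $f(n)$ fixes $y$ and normalizes $f(T)$, whence
$$f(n)(y+f_*v)=y+f_*(n\cdot v).$$
So $\varphi$ is $N_G(T)(k)$-equivariant.

We claim that $u_a(c)$ fixes $y+f_*v$ whenever $a(v)+\omega(c)\geqslant0$. Suppose first that $v=\nu(t)$, with $t\in T(k')$ for some extension $k'$. Then $y+f_*v=f(t)y$, and
$$t^{-1}u_a(c)t=u_a\big(a(t)^{-1}c\big),\qquad \omega\big(a(t)^{-1}c\big)=a(v)+\omega(c)\geqslant0 .$$
The claim follows from (b). Such vectors $v$ are dense in the half-space under consideration, so the claim holds in general.

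By (1.1), the stabilizer in $G(k)$ of any $x\in A(T)$ now fixes $\varphi(x)$. Together with $N_G(T)(k)$-equivariance, this shows that $gx\mapsto f(g)\varphi(x)$ is well defined on $\B(G,k)$. It is a Landvogt map with value $y$ at $o$.

\vspace{0.1cm}
(iii) Condition (b) is preserved by extension of the ground field. The element of $\LL(f,k')$ with value $\varphi(o)$ at $o$ agrees with $\varphi$ on $A(T)$ by \eqref{eq.affine}, hence on $\B(G,k)$. Uniqueness follows from (ii).

\vspace{0.1cm}
(iv) For $x=g(o+v)$, the point $\varphi(x)$ is the image of $\varphi(o)$ under the map $y\mapsto f(g)(y+f_*v)$. This map is an isometric embedding of $\B_{f(T)}$ and does not depend on $\varphi$. \hfill$\Box$

\vspace{0.2cm}
By (iv), the set $\LL(f,k)$ carries a natural metric, for which it is a complete CAT(0) space isometric to $F(f)$. Evaluation at any point $x$ is an isometric embedding of $\LL(f,k)$ in $\B(H,k)$. In particular, two Landvogt maps which agree at one point are equal.

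\vspace{0.2cm}
\noindent\textbf{(2.2)} We turn to the local structure of $F(f)$. Let $y\in F(f)$. By (c) and continuity, $f$ maps $\GG(K^\circ)$ into $\HH_y(K^\circ)$. Since $\GG$ is smooth, $f$ extends to a homomorphism $\GG\to\HH_y$ \cite[1.7]{BT2}. It takes its values in $\HH_y^\circ$, because $\ov G$ is connected. We obtain a homomorphism
$$\ov f_y:\ov G\longrightarrow\ov H_y,$$
the \emph{reduction of $f$ at $y$}. Its image is a connected reductive subgroup of $\ov H_y$.

\begin{Prop}\label{prop.links}
A direction $d$ at $y\in F(f)$ is represented by a segment contained in $F(f)$ if and only if $\ov f_y(\ov G)\subset P(d)$.
\end{Prop}

\noindent\emph{\textbf{Proof}}. Suppose that such a segment exists. For every unramified $k'/k$, the group $\GG(k'^\circ)$ fixes $d$ and surjects onto $\ov G(\kr')$. Hence $\ov f_y$ maps all points of $\ov G$ over an algebraic closure of $\kr$ into $P(d)$. As $\ov G$ is smooth, $\ov f_y(\ov G)\subset P(d)$.

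Conversely, assume this inclusion. By (1.2), for every unramified $k'/k$ the group $\GG(k'^\circ)$ fixes pointwise the facet into which $d$ points. This facet is contained in $F(f)$ by condition (c). \hfill$\Box$

\begin{Cor}
Suppose that $H$ is semisimple. There is exactly one Landvogt map if and only if $F(f)$ contains a vertex $y$ such that $\ov f_y(\ov G)$ is irreducible in $\ov H_y$.
\end{Cor}

\noindent\emph{\textbf{Proof}}. The set $F(f)$ contains a vertex $y$. Being convex, it is reduced to $y$ if and only if no direction at $y$ points into it. The group $\ov H_y$ is semisimple, so the groups $P(d)$ are exactly its proper parabolic $\kr$-subgroups. \hfill$\Box$

\section{Uniqueness up to the centralizer}

\noindent\textbf{(3.1)} Let $S\subset H$ be a split torus centralizing $f(G)$, and let $\varphi$ be a Landvogt map with $\varphi(o)\in\B_S$. Consider the split torus $S'=S\cdot f(T)$. Every integral point of $S'$ is, over a finite extension, a product of integral points of $S$ and of $f(T)$. So it fixes $\varphi(o)$, and $\varphi(o)\in\B_{S'}$ by Lemma \ref{lemma.torus}. Hence $\varphi(A(T))$ lies in an apartment $A(T')$ with $T'\supset S'$.

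The group $f(G(k))$ preserves $\B_S$ and commutes with the translations by $X(S)$. It follows that $\varphi$ takes all its values in $\B_S$, and that for each $v\in X(S)$
$$\varphi+v:\ x\longmapsto\varphi(x)+v$$
is again a Landvogt map. We say that $\varphi$ and $\varphi+v$ \emph{differ by a translation along $S$}.

\begin{Thm}\label{thm.criterion}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] any two Landvogt maps differ by a translation along some split torus of $H$ centralizing $f(G)$;
\item[(ii)] for every $y\in F(f)$, the group $\ov f_y(\ov G)$ is completely reducible in $\ov H_y$.
\end{itemize}
\end{Thm}

\noindent\emph{\textbf{Proof}}. Assume (i). Let $y\in F(f)$, and let $P$ be a proper parabolic $\kr$-subgroup of $\ov H_y$ containing $\ov f_y(\ov G)$. Write $P=P(d)$. By Proposition \ref{prop.links}, there is a point $y'\neq y$ of $F(f)$ in the direction $d$. By (i), we have $y'=y+v$, where $v\in X(S)$ for a split torus $S$ centralizing $f(G)$ with $y\in\B_S$. Then $y-v$ belongs to $F(f)$ as well. The direction $d'$ from $y$ to $y-v$ is opposite to $d$, and $P(d')$ contains $\ov f_y(\ov G)$ by Proposition \ref{prop.links}. So $\ov f_y(\ov G)$ lies in the Levi subgroup $P\cap P(d')$ of $P$.

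Now assume (ii). Let $\varphi\neq\varphi'$ be Landvogt maps, and put $y=\varphi(o)$, $y'=\varphi'(o)$.

\vspace{0.1cm}
\emph{First step} --- \emph{The segment $[y,y']$ is contained in a geodesic line lying in $F(f)$.}

Take a maximal geodesic in $F(f)$ containing this segment, and suppose that it is bounded on one side. As $F(f)$ is complete, it has an endpoint $z\in F(f)$. Let $d$ be the direction at $z$ pointing back along the geodesic. Then $\ov f_z(\ov G)\subset P(d)$. By (ii), the group $\ov f_z(\ov G)$ lies in a Levi $\kr$-subgroup of $P(d)$, hence in $P(d')$ for some direction $d'$ opposite to $d$. By Proposition \ref{prop.links}, the geodesic can be continued inside $F(f)$ in the direction $d'$. Local geodesics of a CAT(0) space are geodesics, so this contradicts maximality.

\vspace{0.1cm}
\emph{Second step} --- \emph{This line comes from the centralizer.}

The line lies in an apartment $A(T')$. It is of the form $y+\mathbb{R}v$, with $v\in X(T')$ and $y'=y+v$. Let $S$ be the smallest subtorus of $T'$ such that $v\in X(S)$. A root of $H$ vanishes on $v$ if and only if it is trivial on $S$. Therefore
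$$P(v)\cap P(-v)=Z_H(S).$$
The group $f(\GG(k^\circ))$ fixes the line pointwise. It fixes in particular its two ends, and so lies in $Z_H(S)(k)$. Since $\GG(k^\circ)$ is Zariski dense in $G$, the torus $S$ centralizes $f(G)$. Finally $y\in\B_S$, so $\varphi+v$ is a Landvogt map. It agrees with $\varphi'$ at $o$, hence everywhere. \hfill$\Box$

\begin{Cor}\label{cor.rank}
If $p=0$ or $p>r(H)$, the conditions of Theorem \ref{thm.criterion} hold for every $f$. If in addition no non-trivial split torus of $H$ centralizes $f(G)$, there is exactly one Landvogt map.
\end{Cor}

\noindent\emph{\textbf{Proof}}. By \eqref{eq.rank}, Theorem \ref{thm.serre} applies to $\ov f_y(\ov G)\subset\ov H_y$ for every $y\in F(f)$. \hfill$\Box$

\vspace{0.2cm}
\noindent\textbf{(3.2)} Assume until the end of this section that $k$ has characteristic zero. The identity component $C$ of the centralizer of $f(G)$ is then reductive, and we suppose that it is split. Choose a Landvogt map
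$$\Psi:\B(G,k)\times\B(C,k)\longrightarrow\B(H,k)$$
for the homomorphism $G\times C\to H$, $(g,c)\mapsto f(g)c$. For each $c\in\B(C,k)$, the map $\Psi(\cdot,c)$ is a Landvogt map for $f$. Likewise $\iota=\Psi(o,\cdot)$ is a Landvogt map for the inclusion $C\subset H$, with values in $F(f)$.

If $c$ lies in the apartment of a maximal split torus $S$ of $C$, then
\begin{equation}\label{eq.iota}
\iota(c+v)=\iota(c)+v\qquad\text{for all }v\in X(S).
\end{equation}
Any two points of $\B(C,k)$ lie in an apartment. So $\iota$ is an isometric embedding, for the metric on $\B(C,k)$ defined by the restricted scalar product. The same holds for the extension of $\iota$ to any $k'/k$.

\begin{Thm}\label{thm.mostow}
If the conditions of Theorem \ref{thm.criterion} hold, then $c\mapsto\Psi(\cdot,c)$ is a $C(k)$-equivariant isometry from $\B(C,k)$ onto $\LL(f,k)$. If $p=0$ or $p>r(H)$, the map $\Psi$ is moreover unique up to a translation along the connected center of $C$.
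\end{Thm}

\noindent\emph{\textbf{Proof}}. We must show that $\iota$ maps $\B(C,k)$ onto $F(f)$. Let $y'\in F(f)$ and pick any $c\in\B(C,k)$. There are a split torus $S\subset C$ and a vector $v\in X(S)$ such that $\iota(c)\in\B_S$ and $y'=\iota(c)+v$. For every extension $k'/k$, the group $S(k'^\circ)$ fixes $\iota(c)$. The extension of $\iota$ to $k'$ is injective and equivariant, so $S(k'^\circ)$ fixes $c$. By Lemma \ref{lemma.torus} applied to $C$, the point $c$ lies in the apartment of a maximal split torus of $C$ containing $S$. Formula \eqref{eq.iota} then gives $y'=\iota(c+v)$.

For the last assertion, apply Corollary \ref{cor.rank} to $G\times C\to H$. A torus centralizing both $f(G)$ and $C$ is a central torus of $C$. \hfill$\Box$

\vspace{0.2cm}
For small $p$ the map $\iota$ need not be onto $F(f)$. Over a local field, the defect is bounded.

\begin{Prop}\label{prop.bounded}
If $k$ is a finite extension of $\mathbb{Q}_p$, with $p$ arbitrary, then $F(f)$ lies within bounded distance of $Y=\iota(\B(C,k))$.
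\end{Prop}

\noindent\emph{\textbf{Proof}}. The group $C(k)$ preserves $F(f)$ and acts cocompactly on the closed convex set $Y$. Suppose that the distance from $y_n\in F(f)$ to $Y$ tends to infinity. After translating by elements of $C(k)$, we may assume that the projections $z_n$ of the points $y_n$ on $Y$ stay bounded. The building is proper, so a subsequence of the segments $[z_n,y_n]$ converges to a ray in $F(f)$. The distance to $Y$ is unbounded along this ray.

Write the ray as $z+\mathbb{R}_{\geqslant0}v$ in an apartment. Its end is fixed by $\GG(k^\circ)$, so $f(G)\subset P(v)$. In characteristic zero, the reductive group $f(G)$ lies in a Levi $k$-subgroup $L$ of $P(v)$. A conjugate $v'$ of $v$ under $P(v)(k)$ belongs to $X(S)$, where $S$ is the connected center of $L$. Then $S\subset C$. Take $c$ in the apartment of a maximal split torus of $C$ containing $S$. By \eqref{eq.iota}, the ray $\iota(c)+\mathbb{R}_{\geqslant0}v'$ lies in $Y$. It has the same end as $z+\mathbb{R}_{\geqslant0}v$, a contradiction. \hfill$\Box$

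\section{Satake maps and Weyl modules}

In this section $G$ is split and semisimple. Except in Corollary \ref{cor.reducible} and Example \ref{ex.sharp}, $\rho:G\to\GL_V$ is an absolutely irreducible representation, and we write $F(\rho)$ and $\LL(\rho,k)$ for the sets attached to the induced homomorphism $G\to\PGL_V$.

\vspace{0.2cm}
\noindent\textbf{(4.1)} The points of $\B(\PGL_V,k)$ are the homothety classes of norms on $V$. Every norm has an orthogonal basis, and it is extended to $V\otimes_k k^a$ by keeping this basis orthogonal. Vertices correspond to lattices. An element of determinant one which fixes the class of a norm fixes the norm itself. Thus $F(\rho)$ consists of the classes of \emph{admissible} norms, namely those which are invariant under $\GG(k^{a\circ})$. By Lemma \ref{lemma.fixed}, the weight spaces of $T$ are orthogonal for such a norm.

Let $v_0$ be a highest weight vector, of weight $\lambda$. Let $\ell_0$ be the linear form which vanishes on the other weight spaces and satisfies $\ell_0(v_0)=1$. Its kernel is the unique hyperplane stable under the opposite Borel subgroup. The group $\GG(k^{a\circ})$ acts transitively on the Borel subgroups over $k^a$. Hence the extremal forms are the non-zero multiples of the forms $\ell_0\circ g$, with $g\in\GG(k^{a\circ})$. Set
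$$N_-(v)=\sup_{g\in\GG(k^{a\circ})}|\ell_0(gv)| .$$

The map sending $v$ to the function $g\mapsto\ell_0(gv)$ embeds $V$ in $k[G]$, by irreducibility. The special fibre of $\GG$ is geometrically reduced, so the supremum norm over $\GG(k^{a\circ})$ is the norm defined by the lattice $k^\circ[\GG]$. Therefore $N_-$ is the norm defined by the lattice $M_-=V\cap k^\circ[\GG]$. This intersection commutes with finite extensions of $k$. So the displayed formula remains valid on $V\otimes_k k^a$, and $N_-$ is admissible.

Apply the same construction to the contragredient representation, with the roles of $v_0$ and $\ell_0$ exchanged, and take the dual norm. This gives a second admissible norm $N_+$ on $V$, defined by a lattice $M_+$. We denote by $\varphi_-$ and $\varphi_+$ the Landvogt maps whose values at $o$ are the classes of $N_-$ and $N_+$.

\begin{Lemma}\label{lemma.extremal}
Let $N$ be an admissible norm with $N(v_0)=1$. Then $N^\natural=N_-$ on $V\otimes_k k^a$, and $N_-\leqslant N\leqslant N_+$.
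\end{Lemma}

\noindent\emph{\textbf{Proof}}. The weight spaces are orthogonal, so $\|\ell_0\|_N=1$. By invariance, $\|\ell_0\circ g\|_N=1$ for all $g\in\GG(k^{a\circ})$. The description of the extremal forms gives $N^\natural=N_-$, and $N^\natural\leqslant N$ by definition of the dual norm. The last inequality follows by applying this to the dual of $N$. \hfill$\Box$

\vspace{0.2cm}
\noindent\textbf{(4.2)} Let us recall the construction of $\urho$ in \cite[(4.1)]{RTW2}. A point $x$ of the building defines a multiplicative seminorm $\vartheta(x)$ on $k[G]$. One maps this point of the Berkovich space of $G$ to the variety of Borel subgroups, then to the space of hyperplanes of $V$, and restricts the resulting seminorm to $V$. Explicitly, $\urho(x)$ is the class of the norm
$$v\longmapsto\big|\,g\mapsto\ell_0(g^{-1}v)\,\big|(\vartheta(x)).$$
The map $\urho$ is continuous and equivariant, and it is compatible with finite extensions of $k$ \cite[Proposition 4.5]{RTW2}. The seminorm $\vartheta(o)$ is the norm defined by $k^\circ[\GG]$.

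\begin{Thm}\label{thm.satake}
\begin{itemize}
\item[(i)] We have $\urho=\varphi_-$, and $\varphi(x)^\natural=\urho(x)$ for all $\varphi\in\LL(\rho,k)$ and $x\in\B(G,k)$. If $\varphi(x)=\varphi(x)^\natural$ for one point $x$, then $\varphi=\urho$.
\item[(ii)] The set $F(\rho)$ is a bounded convex subcomplex of pure dimension $m(\rho)-1$.
\item[(iii)] The following are equivalent: $\urho$ is the only Landvogt map; $\varphi_-=\varphi_+$; $m(\rho)=1$.
\end{itemize}
\end{Thm}

\noindent\emph{\textbf{Proof}}. (i) Inversion preserves $\GG$, so $\urho(o)$ is the class of $N_-$. The maps $\urho$ and $\varphi_-$ extend equivariantly to every extension $k'$. They agree therefore at all points $t\cdot o$ with $t\in T(k^a)$. These points are dense in $A(T)$, whence $\urho=\varphi_-$ by continuity and equivariance.

The operation $N\mapsto N^\natural$ on norms on $V\otimes_k k^a$ commutes with homotheties and with $G(k^a)$. By Lemma \ref{lemma.extremal}, the equality $\varphi(x)^\natural=\varphi_-(x)$ holds at $o$, hence at all points $t\cdot o$. Moreover $N\leqslant cN'$ implies $N^\natural\leqslant cN'^\natural$. Moving $x$ in $A(T)$ multiplies the norms $\varphi(x)$ and $\varphi_-(x)$ on each weight space by a constant depending continuously on $x$. So the equality holds on $A(T)$, and then on the whole building. The last assertion follows, since two Landvogt maps which agree at one point are equal.

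\vspace{0.1cm}
(ii) By Theorem \ref{thm.classification}, the set $F(\rho)$ is a convex subcomplex. It is bounded by Lemma \ref{lemma.extremal}. Let $M$ be a lattice defining a vertex of $F(\rho)$. By (2.2), $M$ is a $\GG$-module. The simplices of the building containing this vertex correspond to flags of non-zero proper subspaces of $\ov M=M\otimes\kr$. By Proposition \ref{prop.links}, those which lie in $F(\rho)$ correspond to flags of $\ov G$-submodules. By the Jordan-H\"older theorem, the maximal ones have dimension $\mathrm{length}(\ov M)-1$.

The length of $\ov M$ is determined by its character, which is that of $V$. If $k$ has characteristic zero, this is the character of the Weyl module of highest weight $\lambda$. If $k$ has characteristic $p>0$, it is the character of the simple module of highest weight $\lambda$, because simple modules of a split group are defined and absolutely simple over the prime field \cite[II.2.9]{Ja}. In both cases the length is $m(\rho)$.

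\vspace{0.1cm}
(iii) A convex complex is a point if and only if it has dimension zero, so the first and third conditions are equivalent. The first one implies the second. For the converse, note that $N_-(v_0)\geqslant|\ell_0(v_0)|=1$, so that $N_-(v_0)=1$ by Lemma \ref{lemma.extremal}. Dually $N_+(v_0)=1$. If $\varphi_-=\varphi_+$, we get $N_-=N_+$, and the same lemma shows that $F(\rho)$ is a point. \hfill$\Box$

\begin{Rk}
Let $k=\mathbb{Q}_p$. Then $M_+$ is the Weyl lattice, and $M_-$ is its dual for the contravariant form. The lattices $M_+\cap p^iM_-$ induce the Jantzen filtration of the Weyl module \cite[II.8]{Ja}. So the relative position of the maps $\varphi_-$ and $\varphi_+$ is given by the dimensions of the Jantzen layers.
\end{Rk}

\vspace{0.1cm}
\noindent\textbf{(4.3)} Garibaldi, Guralnick and Nakano \cite{GGN} proved that a non-trivial Weyl module of a split simple group is simple in every characteristic if and only if its highest weight is minuscule or is the highest root of $\mathrm{E}_8$. Theorem \ref{thm.satake} translates this as follows.

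\begin{Cor}
Let $G$ be a split almost simple $\mathbb{Q}$-group and $\rho$ a non-trivial irreducible representation. The Landvogt map of $\rho$ over $\mathbb{Q}_p$ is unique for every prime $p$ if and only if $\rho$ is minuscule or is the adjoint representation of $\mathrm{E}_8$.
\end{Cor}

For reducible representations, the criterion of Section 3 also becomes explicit.

\begin{Cor}\label{cor.reducible}
Let $k$ have characteristic zero, and let $V$ be any non-zero finite-dimensional representation of $G$. The conditions of Theorem \ref{thm.criterion} hold for $G\to\PGL_V$ if and only if $m(\sigma)=1$ for every irreducible constituent $\sigma$ of $V$.
\end{Cor}

\noindent\emph{\textbf{Proof}}. The direct sum of the Weyl lattices of the constituents defines a vertex of $F(f)$, where $f$ is the given homomorphism. Its reduction is a direct sum of Weyl modules. A Weyl module is indecomposable, so if this reduction is semisimple, then $m(\sigma)=1$ for all $\sigma$.

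Conversely, assume that $m(\sigma)=1$ for all $\sigma$. A point $y\in F(f)$ lies in the interior of a simplex of $F(f)$, that is, of a chain of $\GG$-stable lattices. The reduction $\ov f_y$ is given by the action of $\ov G$ on the successive quotients of the chain. Each of their composition factors is both a Weyl module and a dual Weyl module. There is no non-split extension between two such modules \cite[II.4.13]{Ja}. So these quotients are semisimple, and $\ov f_y(\ov G)$ is completely reducible. \hfill$\Box$

\begin{Ex}\label{ex.sharp}
Let $k$ have characteristic zero and $p>0$. Let $\sigma$ be the representation of $\SL_2$ on binary forms of degree $p$. Modulo $p$, the forms $X^p$ and $Y^p$ span a simple submodule, and the quotient is simple of highest weight $p-2$. So $m(\sigma)=2$, and the Landvogt maps of $\sigma$ form a complex of dimension one.

For $n\geqslant p+1$, add $n-p-1$ trivial summands to $\sigma$. By Corollary \ref{cor.reducible}, the conditions of Theorem \ref{thm.criterion} fail for the resulting homomorphism $\SL_2\to\PGL_n$. Since $r(\PGL_n)=n-1$, the bound of Corollary \ref{cor.rank} is sharp for every $n$.
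\end{Ex}

\section{Non-split groups}

Let now $f:G\to H$ be a homomorphism of arbitrary reductive $k$-groups. Let $k'/k$ be a Galois extension splitting $G$ and $H$, with group $\Gamma$, and choose a $\Gamma$-invariant metric on $\B(H,k')$. The group $\Gamma$ acts isometrically on $\LL(f,k')$ by $\varphi\mapsto\gamma\circ\varphi\circ\gamma^{-1}$. Its fixed points are the Galois-equivariant Landvogt maps. They exist, since a finite group of isometries of a complete CAT(0) space has a fixed point. Each of them is determined by its restriction to $\B(G,k)$, and even by its value at one point.

\vspace{0.2cm}
\noindent\textbf{(5.1)} If $k'/k$ is tamely ramified, the fixed point set of $\Gamma$ in the building over $k'$ of a reductive $k$-group is its building over $k$. This is Rousseau's theorem; see \cite{Pr}.

\begin{Thm}\label{thm.tame}
Assume that $k$ has characteristic zero and that $p=0$ or $p>r(H)$. Assume also that $k'/k$ is tamely ramified and splits the connected centralizer $C$ of $f(G)$. Let $\Psi$ be a Galois-equivariant Landvogt map over $k'$ for $G\times C\to H$.
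\begin{itemize}
\item[(i)] The map $\Psi$ is unique up to a translation along the maximal $k$-split central torus of $C$. It sends $\B(G,k)\times\B(C,k)$ into $\B(H,k)$.
\item[(ii)] The map $c\mapsto\Psi(\cdot,c)$ is a $C(k)$-equivariant bijection from $\B(C,k)$ onto $\LL(f,k')^\Gamma$.
\end{itemize}
\end{Thm}

\noindent\emph{\textbf{Proof}}. Let $Z$ be the connected center of $C$. By Theorem \ref{thm.mostow}, two choices of $\Psi$ differ by a vector of $X(Z\otimes_k k')$. This vector is $\Gamma$-invariant, so it comes from the maximal $k$-split subtorus of $Z$. The map $\Psi$ sends $\Gamma$-fixed points to $\Gamma$-fixed points, which completes the proof of (i).

By Theorem \ref{thm.mostow} again, $c\mapsto\Psi(\cdot,c)$ is a bijection from $\B(C,k')$ onto $\LL(f,k')$. It commutes with $\Gamma$, and (ii) follows on taking fixed points. \hfill$\Box$

\vspace{0.2cm}
\noindent\textbf{(5.2)} For absolutely irreducible representations, no tameness is needed.

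\begin{Cor}\label{cor.nonsplit}
Let $G$ be a semisimple $k$-group split by a Galois extension $k'/k$, and let $\rho:G\to\GL_V$ be absolutely irreducible. If $m(\rho)=1$, then $\urho$ is the only Landvogt map over $k'$. If $m(\rho)>1$, the geodesic segment from $\varphi_-$ to $\varphi_+$ in $\LL(\rho,k')$ is not reduced to a point. Its elements are Galois-equivariant and restrict to pairwise distinct maps $\B(G,k)\to\B(\PGL_V,k)$.
\end{Cor}

\noindent\emph{\textbf{Proof}}. The first assertion, and the inequality $\varphi_-\neq\varphi_+$ when $m(\rho)>1$, are Theorem \ref{thm.satake} (iii) over $k'$. The condition $N=N^\natural$ is invariant under $\Gamma$ and characterizes $\varphi_-$, so this map is Galois-equivariant. It is the map $\urho$ over $k'$, which sends $\B(G,k)$ into $\B(\PGL_V,k)$ by \cite[Propositions 4.5 and 4.7]{RTW2}. The same holds for $\varphi_+$, which is obtained from the contragredient representation by taking dual norms.

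Geodesics in $\LL(\rho,k')$ are unique, so $\Gamma$ fixes the whole segment. For $x\in\B(G,k)$, evaluation at $x$ maps this segment isometrically onto $[\varphi_-(x),\varphi_+(x)]$. The latter lies in the convex subset $\B(\PGL_V,k)$ of $\B(\PGL_V,k')$. \hfill$\Box$

\begin{thebibliography}{RTW10}

\bibitem[AFJ26]{AFJ} R. Appenzeller, X. Flamm and V. Jaeck, \emph{Morphisms of generalized affine buildings}, preprint, arXiv:2601.04130 (2026).

\bibitem[BMR05]{BMR} M. Bate, B. Martin and G. R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005), 177--218.

\bibitem[BT72]{BT1} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[BT84]{BT2} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local. II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[GGN17]{GGN} S. Garibaldi, R. Guralnick and D. Nakano, \emph{Globally irreducible Weyl modules}, J. Algebra \textbf{477} (2017), 69--87.

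\bibitem[Gro90]{Gr} B. Gross, \emph{Group representations and lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 929--960.

\bibitem[Hum72]{Hu} J. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[Jan03]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KP23]{KP} T. Kaletha and G. Prasad, \emph{Bruhat-Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Lan00]{La} E. Landvogt, \emph{Some functorial properties of the Bruhat-Tits building}, J. Reine Angew. Math. \textbf{518} (2000), 213--241.

\bibitem[Mos55]{Mostow} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

\bibitem[Pra01]{Pr} G. Prasad, \emph{Galois-fixed points in the Bruhat-Tits building of a reductive group}, Bull. Soc. Math. France \textbf{129} (2001), 169--174.

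\bibitem[RTW10]{RTW1} B. R\'emy, A. Thuillier and A. Werner, \emph{Bruhat-Tits theory from Berkovich's point of view. I. Realizations and compactifications of buildings}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 461--554.

\bibitem[RTW12]{RTW2} B. R\'emy, A. Thuillier and A. Werner, \emph{Bruhat-Tits theory from Berkovich's point of view. II. Satake compactifications of buildings}, J. Inst. Math. Jussieu \textbf{11} (2012), 421--465. Our numbering follows arXiv:0907.3264.

\bibitem[Rib76]{Ri} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbb{Q}(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem[Sat60]{Sa} I. Satake, \emph{On representations and compactifications of symmetric Riemannian spaces}, Ann. of Math. \textbf{71} (1960), 77--110.

\bibitem[Ser05]{Se} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, expos\'e 932, Ast\'erisque \textbf{299} (2005), 195--217.

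\bibitem[Tit79]{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
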